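\documentclass[draftclsnofoot,onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\ch}{\mathrm{ch}}

\title{Capacity Beyond the Cut-Set Bound\\ for Networks with Adversarial Nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study communication over a network in which an omniscient adversary controls a limited number of nodes at unknown locations. A network is called singly branching if no path contains two relays with more than one out-neighbor, and each such relay can receive as much as it sends. Degrees, link capacities, and depth are arbitrary. For one adversarial node, we find the capacity of every singly branching network. It is the smaller of the cut-set bound and the value of an explicit linear program, and the second term can be lower than the first by any amount. For any number of adversarial nodes, we show that the cut-set bound is tight if the network is also planar. This proves the planar conjecture of Kosut, Tong, and Tse for the class. In both cases capacity is achieved by Polytope Codes.
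\end{abstract}

\section{Introduction}

Network coding \cite{ACLY} lets relays compute on the data they carry, and so makes the destination depend on their good behavior. If an adversary can corrupt any $z$ unit-capacity edges, the cost is known exactly: the min-cut drops by $2z$ \cite{YC}. No comparable formula is known when the adversary takes over nodes and controls all of their outputs.

Kosut, Tong, and Tse \cite{KTT} introduced Polytope Codes for the node problem. They proved that these codes meet a cut-set bound when the network is planar, there is one traitor, and every relay has at most two output edges and at least as many inputs as outputs. They also gave a network where the cut-set bound is loose, without determining its capacity. Their paper leaves three questions. Is the cut-set bound tight for all planar networks? What is the full list of inequalities that should replace it in general? And do Polytope Codes still achieve capacity when it is loose?

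A simple example shows why cuts cannot be the whole answer. In the \emph{Spider network}, the source has $p-1$ edges to each of $p$ relays. For every pair of these relays there is a second-layer relay, which has one edge from each member of the pair and one edge to the destination. With one traitor, the cut-set bound is $\binom p2-2$. However, a second-layer relay cannot tell which of its two inputs is false, so it must share its output between them. A first-layer traitor can therefore spoil, on average, half of the output of each of $p-1$ relays. We will see that the capacity is exactly $\binom p2-\max\{2,(p-1)/2\}$.

We answer the three questions for \emph{singly branching} networks, in which no path branches at two different relays. We treat any number of traitors for the first question, and one traitor for the other two. The class allows arbitrary degrees and depth. It contains every network with at most two relays per path in which no relay has more outputs than inputs, including the Cockroach network of \cite{KTT}.

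\subsection{Related Work}

The closest work is \cite{KTT}. The class solved there neither contains ours nor is contained in it: repeated branching is allowed there, but only with out-degree two, planarity, and a single traitor. To our knowledge, no earlier result gives the capacity of a family of node-adversary networks on which the cut-set bound is loose.

The related problem of adversarial links with unequal capacities was studied in \cite{KHEA}. When the adversary is confined to given links, zero-error communication is at least as hard as multiple-unicast network coding \cite{HHLK}. A linear program for the best \emph{routing} scheme against adversarial nodes appears in \cite{CCHJL}; our program bounds all codes. The node problem is solved in \cite{TJBK} when the source shares secret randomness with every node, which we do not allow. Two-level networks with a restricted edge adversary are studied in \cite{BKR,HKKR}, where the object is the one-shot capacity over a fixed alphabet.

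Several of our tools come from earlier work. We use Polytope Codes in the inner-product form of Fan, Kosut, and Wagner \cite{FKW}, who also organized failed checks into a graph. The underlying convexity argument goes back to Behrend \cite{Beh}. Our converse extends the resampling attack in the looseness example of \cite{KTT}, and uses conditionally independent copies as in \cite{ZY}. Discarding both parties to a dispute is a standard device in secure computation \cite{HMP}.

\subsection{Main Results}

Theorem~\ref{thm:one} gives the capacity of every singly branching network with one traitor. Theorem~\ref{thm:planar} shows that the cut-set bound is tight for every planar singly branching network with any number of traitors. The proofs rest on three ideas.
\begin{enumerate}
\item \emph{A separate attack at each relay:} A traitor may imitate a different node at each place its data arrives. For each relay and each traitor, we measure the information that survives the worst randomized attack. These quantities satisfy a short list of linear inequalities, and the list turns out to be complete.
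\item \emph{Forwarding for two suspects:} A Polytope Code reduces any inconsistency to a dispute between two nodes. A relay can then choose its output to be optimal in three senses at once: if the first suspect is guilty, if the second is guilty, and if the destination cannot tell which.
\item \emph{Distinct accusers:} With many traitors, relays must sometimes discard honest data. In a planar network they can arrange, without coordination, that each honest node discarded is charged to a different traitor. This is exactly the loss that the cut-set bound permits.
\end{enumerate}

Sec.~\ref{sec:form} and~\ref{sec:cut} give the model and the cut-set bound. The theorems are stated in Sec.~\ref{sec:main} and illustrated in Sec.~\ref{sec:ex}. We build the code in Sec.~\ref{sec:code}, prove the theorems in Sec.~\ref{sec:pf1} and~\ref{sec:pf2}, and conclude in Sec.~\ref{sec:conc}.

\section{Problem Formulation}\label{sec:form}

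We use the model of \cite{KTT}. Let $(V,E)$ be a directed acyclic graph with source $S$ and destination $D$, in which every node lies on a path from $S$ to $D$. The other nodes are \emph{relays}, and we assume there is at least one. Edges have unit capacity, and larger capacities are represented by parallel edges.

In a code of block length $n$, each edge carries $n$ bits. The source outputs are functions of the message, and the outputs of a relay are functions of its inputs. The adversary knows the code and the message. It picks a set $T$ of at most $s$ relays, the \emph{traitors}, and places arbitrary values on their output edges. An \emph{execution} consists of a message, a set $T$, and these values. A code is correct if two executions with different messages never give $D$ the same input. The \emph{capacity} $C$ is the supremum of $\frac1n\log_2(\text{number of messages})$ over correct codes.

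A relay is a \emph{branch node} if it has at least two distinct out-neighbors. The network is \emph{singly branching} if:
\begin{enumerate}
\item No path contains two branch nodes.
\item For each branch node $u$, there are at least as many edge-disjoint paths from $S$ to $u$ as there are output edges of $u$.
\end{enumerate}
Condition 2 holds whenever no relay has more outputs than inputs. All networks below are singly branching.

\emph{The tree:} A relay that is not a branch node has a single out-neighbor. We call it a \emph{feeder} if it can reach a branch node, and a \emph{tree node} otherwise. By condition 1, each feeder reaches exactly one branch node, and no branch node can reach a feeder.

A \emph{leaf} is an edge from $S$ or a branch node into a tree node or $D$. The node it starts from is its \emph{owner}. The leaves, the tree nodes, and $D$ are the vertices of a tree rooted at $D$. The parent of a leaf is the node it enters, and the parent of a tree node is its out-neighbor. For a vertex $x$, let $\ch(x)$ be its set of children and $\Lambda_x$ the set of leaves at or below it. For a tree node $k$, let $b_k$ be its number of output edges. For a leaf $a$, let $b_a=1$.

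A leaf \emph{avoids} a set $U$ if its owner is not in $U$. A set $A\subseteq\Lambda_x$ is \emph{$x$-routable} if $|A\cap\Lambda_k|\le b_k$ for every tree node $k$ at or below $x$.

\emph{Principal relays:} The branch nodes, and the tree nodes in $\ch(D)$, are called \emph{principal}. To each relay $t$ we assign a principal relay $\hat t$. For a feeder it is the branch node that $t$ reaches. For a tree node it is the child of $D$ at or above $t$. For a branch node it is $t$ itself. Every path from $t$ to $D$ passes through $\hat t$. We write $\hat T=\{\hat t:t\in T\}$.

\section{Cut-Set Upper Bound}\label{sec:cut}

The following bound is the only outside result that our theorems rely on.

\begin{prop}[{\cite[Theorem~1]{KTT}}]\label{prop:cut}
Let $A\subset V$ contain $S$ but not $D$, and suppose no edge enters $A$ from outside. Let $U$ be a set of at most $2s$ relays. Then $C$ is at most the number of edges from $A\setminus U$ to $V\setminus A$.
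\end{prop}

It is stated in \cite{KTT} for $|U|=2s$, and the proof there applies to smaller sets without change. Let $B_s$ be the least upper bound given by Proposition~\ref{prop:cut}.

We compute $B_s$ on the tree. For a set $U$ of principal relays, let $f_a(U)$ be $1$ if the leaf $a$ avoids $U$, and $0$ otherwise. For tree nodes $k$, and for the whole network, put
\begin{equation}
f_k(U)=\min\Big\{b_k,\sum_{j\in\ch(k)}f_j(U)\Big\},\qquad
F(U)=\sum_{j\in\ch(D)\setminus U}f_j(U).
\end{equation}
We abbreviate $f_x(\{u\})$ and $f_x(\{u,v\})$ as $f_x(u)$ and $f_x(u,v)$.

\begin{lemma}\label{lem:flow}
For every vertex $x\ne D$ of the tree:
\begin{enumerate}
\item[(a)] There is an $x$-routable set of $f_x(U)$ leaves that avoid $U$.
\item[(b)] There is a set $X$ of vertices at or below $x$, with $\sum_{y\in X}b_y=f_x(U)$, such that every leaf of $\Lambda_x$ that avoids $U$ is at or below a member of $X$.
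\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Both claims are clear for a leaf. For a tree node $k$ we use induction. For (a), take the union of the sets of the children, and delete elements until at most $b_k$ remain. For (b), take $X=\{k\}$ if $f_k(U)=b_k$, and the union of the sets of the children otherwise.
\end{IEEEproof}

\begin{lemma}\label{lem:B}
$B_s$ is the minimum of $F(U)$ over sets $U$ of at most $2s$ principal relays.
\end{lemma}
\begin{IEEEproof}
Given such a $U$, let $X$ be the union of the sets from Lemma~\ref{lem:flow}(b) for $j\in\ch(D)\setminus U$. Let $A$ consist of $S$, the feeders, the branch nodes, and all tree nodes at or below a member of $U\cup X$. No edge enters $A$. An edge from $A\setminus U$ to $V\setminus A$ is either a leaf in $X$ or an output edge of a tree node in $X$. Hence $B_s\le F(U)$.

Conversely, take any $A$ and $U$ in Proposition~\ref{prop:cut}. Lemma~\ref{lem:flow}(a) and condition 2 give $F(\hat U)$ edge-disjoint paths from $S$ to $D$ that miss $\hat U$, and therefore miss $U$. Each contains an edge from $A\setminus U$ to $V\setminus A$.
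\end{IEEEproof}

The second half of this proof holds for cuts with backward edges too. So the refined cut-set bound in the appendix of \cite{KTT} is never below $B_s$ on these networks.

\section{Capacity of Singly Branching Networks}\label{sec:main}

Introduce a variable $\rho_k(u)\ge0$ for each tree node $k$ and each branch node $u$. It represents the rate of useful information leaving $k$ when $u$ is the traitor. For a leaf $a$, set $\rho_a(u)=f_a(u)$. We impose, for all tree nodes $k$ and all distinct branch nodes $u,v$,
\begin{align}
\rho_k(u)&\le b_k,\label{eq:lp1}\\
\rho_k(u)&\le\sum_{j\in\ch(k)}\rho_j(u),\label{eq:lp2}\\
\rho_k(u)+\rho_k(v)&\le b_k+f_k(u,v).\label{eq:lp3}
\end{align}
Subject to these constraints, define
\begin{equation}\label{eq:L}
L=\max_\rho\ \min_u\ \sum_{j\in\ch(D)}\rho_j(u),
\end{equation}
with $L=\infty$ if there are no branch nodes. This is a linear program of polynomial size.

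\begin{theorem}\label{thm:one}
The capacity of a singly branching network with one traitor is
\begin{equation}
C=\min\{B_1,L\}.
\end{equation}
In particular, it is rational and can be computed in polynomial time.
\end{theorem}

\begin{theorem}\label{thm:planar}
The capacity of a planar singly branching network with $s$ traitors is $C=B_s$, for every $s$.
\end{theorem}

The proof of Theorem~\ref{thm:planar} uses planarity only through a combinatorial property, stated in Lemma~\ref{lem:home}. The theorem holds for every singly branching network with that property.

The two terms in Theorem~\ref{thm:one} have different origins. The bound $B_1$ is the price of the destination not knowing the traitor, and $L$ is the price of the relays not knowing it. Indeed, the proof shows that $L$ is the capacity when the traitor is a branch node whose identity is revealed to the destination alone.

\section{Examples}\label{sec:ex}

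\subsection{The Spider Network}

Let $\Gamma$ be a simple graph with $M$ edges and minimum degree at least two. Make each vertex of $\Gamma$ a branch node, with as many edges from $S$ as its degree. Make each edge $\{u,v\}$ of $\Gamma$ a tree node, with one input from $u$, one from $v$, and one output to $D$. The Spider network is the case where $\Gamma$ is complete.

\begin{corollary}
With one traitor, this network has capacity
\begin{equation}
C=M-\max\Big\{2,\ \max_{Y\ne\emptyset}\frac{e(Y)}{|Y|}\Big\},
\end{equation}
where $Y$ ranges over sets of vertices of $\Gamma$, and $e(Y)$ is the number of edges inside $Y$.
\end{corollary}
\begin{IEEEproof}
Removing two tree nodes lowers $F$ by two, and removing any other pair of principal relays lowers it by at most one. So $B_1=M-2$. At the tree node $k=\{u,v\}$, the constraints reduce to $\rho_k(u)+\rho_k(v)\le1$, with $\rho_k=1$ allowed for all other branch nodes. Thus each edge of $\Gamma$ divides a loss of one between its endpoints, and $M-L$ is the smallest possible maximum loss at a vertex. By the fractional form of Hall's theorem, this equals $\max_Y e(Y)/|Y|$.
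\end{IEEEproof}

For the Spider network with $p=6$, the capacity is $25/2$ and the cut-set bound is $13$. The gap grows linearly with $p$.

\subsection{A Relay with Three Inputs}

The next example shows where Polytope Codes enter. Suppose a tree node has one input from each of three branch nodes, and two output edges. The constraints allow $\rho=3/2$ for all three. Let the honest inputs satisfy $x_1+x_2+x_3=0$, and suppose the received inputs do not.

Over a finite field, the relay is left with three suspects. If it forwards portions of its inputs, one suspect owns at least $2/3$ of a unit of the output, and only $4/3$ is guaranteed to be correct.

Now let the $x_i$ be integer vectors whose inner products are the same for every message. The squared norm of the sum is a combination of these inner products, so one of them must be wrong. This names at most two suspects. The relay forwards the third input and half of each suspect input, and $3/2$ is guaranteed to be correct.

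\section{The Polytope Code}\label{sec:code}

Both theorems use the same codebook, and differ only in what the tree nodes do. Fix a positive integer $R$, the target rate.

\begin{lemma}\label{lem:generic}
There are row vectors $g_a\in\mathbb Z^R$, one for each leaf, such that:
\begin{enumerate}
\item[(a)] For every tree node $k$, the vectors $\{g_a:a\in\Lambda_k\}$ span a space of dimension at most $b_k$.
\item[(b)] For every $D$-routable set $A$ with $|A|\ge R$, the vectors $\{g_a:a\in A\}$ span $\mathbb Q^R$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Put $b_D=R$, and let $H_D$ be the $R\times R$ identity matrix. For each vertex $x$ with parent $k$, let $G_x$ be a $b_x\times b_k$ matrix of indeterminates, and put $H_x=G_xH_k$. Define $g_a=H_a$. For $a\in\Lambda_k$, the vector $g_a$ lies in the row space of $H_k$. This gives (a) for any values of the indeterminates.

For (b) we may assume $|A|=R$. At each vertex $x$, number the elements of $A\cap\Lambda_x$ with distinct integers in $\{1,\dots,b_x\}$. For each such element, put a $1$ in $G_x$ in the row given by its number at $x$ and the column given by its number at the parent. Set all other entries to $0$. The vectors $g_a$, $a\in A$, are then distinct standard basis vectors. Hence their determinant is a nonzero polynomial. Choose integer values at which the product of these polynomials, over all $A$, is nonzero.
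\end{IEEEproof}

\emph{Codebook:} Let $m$ be large, and consider the $R\times m$ matrices $w$ with entries in $\{0,\dots,2^m-1\}$. The matrix $ww^T$ takes at most $(m4^m)^{R^2}$ values. Let $\Sigma$ be the most frequent one, and let the messages be the matrices with $ww^T=\Sigma$. There are $2^{Rm^2-O(m)}$ of them. This fixes the second moments of the joint type of the rows of $w$, which is all that we need of constant composition.

The honest value on a leaf $a$ is $x_a(w)=g_aw\in\mathbb Z^m$. Its entries are at most $\gamma2^m$ in absolute value, where $\gamma=\max_a\|g_a\|_1$. Call any vector in $\mathbb Z^m$ with entries in this range a \emph{packet}. With block length $n=m^2+O(m)$, each edge can carry one packet and a header whose length does not depend on $m$. The rate of the code then tends to $R$.

The source sends its own leaf packets directly. It sends each branch node the packets for that node's leaves along edge-disjoint paths, and the branch node forwards them. The receiver of a leaf $a$ converts the bits it gets to a packet $y_a$, by a fixed rule that inverts the honest encoding. In every execution,
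\begin{equation}\label{eq:clean}
y_a=x_a(w)\quad\text{if $a$ avoids $\hat T$.}
\end{equation}

\emph{Checks:} The \emph{check} on two leaves $a,a'$, possibly equal, is the test
\begin{equation}
\langle y_a,y_{a'}\rangle=g_a\Sigma g_{a'}^T.
\end{equation}
Honest packets pass it. So by \eqref{eq:clean}, if it fails, then the owner of $a$ or of $a'$ is a branch node in $\hat T$. A set of leaves is \emph{consistent} if all checks within it pass. The next lemma is the fundamental property of Polytope Codes \cite{KTT,FKW}, in the form we need.

\begin{lemma}\label{lem:compress}
Let $k$ be a tree node and $A\subseteq\Lambda_k$. There is a set $\beta(A)\subseteq A$ of at most $b_k$ leaves, depending only on $A$, such that whenever $A$ is consistent, the packets received on $\beta(A)$ determine those received on all of $A$.
\end{lemma}
\begin{IEEEproof}
Let $\beta(A)$ index a basis of the span of $\{g_a:a\in A\}$. Its size is at most $b_k$ by Lemma~\ref{lem:generic}(a). For $a\in A\setminus\beta(A)$, there is a rational relation $\sum_c\lambda_cg_c=0$ supported on $\beta(A)\cup\{a\}$, with $\lambda_a=1$. If $A$ is consistent, then
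\begin{equation}
\Big\|\sum_c\lambda_cy_c\Big\|^2=\Big(\sum_c\lambda_cg_c\Big)\Sigma\Big(\sum_c\lambda_cg_c\Big)^T=0.
\end{equation}
So $y_a$ is a known linear combination of the packets on $\beta(A)$.
\end{IEEEproof}

\emph{Decoding:} A vertex is \emph{sound} in an execution if no tree node at or below it is a traitor. A child of $D$ is sound unless it lies in $\hat T$. We specify the operation of a tree node only for inputs that can occur when it is sound. On other inputs it sends a fixed value. Correctness will always be proved as follows.

\begin{lemma}\label{lem:decode}
Suppose two executions, with messages $w,w'$ and traitor sets $T,T'$, give $D$ the same input. Let $U=\hat T\cup\hat T'$. Suppose that for each $j\in\ch(D)\setminus U$ there is a $j$-routable set $A_j$ of leaves avoiding $U$, whose received packets are the same in both executions. If $\sum_j|A_j|\ge R$, then $w=w'$.
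\end{lemma}
\begin{IEEEproof}
The union of the sets $A_j$ is $D$-routable. On it we have $g_aw=y_a=g_aw'$ by \eqref{eq:clean}. Apply Lemma~\ref{lem:generic}(b).
\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:one}}\label{sec:pf1}

\subsection{Upper Bound}

By Proposition~\ref{prop:cut}, it remains to show $C\le L$. Fix any correct code of block length $n$, and let the message $W$ be uniform. Let $Y_x$ denote the value on $x$ if $x$ is a leaf, and the output of $x$ if it is a tree node.

An \emph{attack by $u$ on $k$} is a conditional distribution, given $W$, for the values on the leaves of $\Lambda_k$ owned by the branch node $u$. All other nodes are honest. By condition 1, the other leaves carry their honest values, which are functions of $W$. Define
\begin{equation}
\rho_k(u)=\frac1n\min I(W;Y_k),
\end{equation}
where the minimum is over attacks by $u$ on $k$. It is attained by compactness. We show that these numbers satisfy \eqref{eq:lp1}--\eqref{eq:lp3}. Inequality \eqref{eq:lp1} holds because $H(Y_k)\le nb_k$.

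\emph{Proof of \eqref{eq:lp2}:} Let $k$ be a tree node or $D$. For each child $j$ that is a tree node, let $u$ run an optimal attack on $j$. On each child that is a leaf owned by $u$, let it send a constant. The children have disjoint sets of leaves, so these attacks can be run together, independently given $W$. The $Y_j$ are then conditionally independent given $W$, and so
\begin{equation}\label{eq:sub}
I\big(W;(Y_j)_{j\in\ch(k)}\big)\le\sum_{j\in\ch(k)}I(W;Y_j)\le n\sum_{j\in\ch(k)}\rho_j(u).
\end{equation}
If $k$ is a tree node, then $Y_k$ is a function of its inputs, and \eqref{eq:lp2} follows. If $k=D$, then the left side of \eqref{eq:sub} equals $H(W)$, because the code is correct. So the rate is at most $\sum_{j\in\ch(D)}\rho_j(u)$ for every $u$.

\emph{Proof of \eqref{eq:lp3}:} Apply Lemma~\ref{lem:flow}(b) to $k$ and $U=\{u,v\}$, giving a set $X$. Let $Z$ be the honest value of $(Y_x)_{x\in X}$. Then $H(Z)\le nf_k(u,v)$.

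Every leaf of $\Lambda_k$ that is not at or below a member of $X$ is owned by $u$ or by $v$. Let $P$ and $Q$ be the honest values on these two groups of leaves, and let $\pi$ be the joint law of $(Z,P,Q)$. The output of $k$ is a fixed function $\phi$ of $(Y_x)_{x\in X}$ and the values on the two groups.

Let $u$ behave honestly at and below $X$. In place of $P$, let it send a fresh sample from $\pi(\cdot\mid Z)$, independent of $W$ given $Z$. The arguments of $\phi$ then have the law
\begin{equation}
q(z,p',q')=\pi(z)\,\pi(p'\mid z)\,\pi(q'\mid z).
\end{equation}
The symmetric attack by $v$ produces the same law. Let $(Z,P',Q')$ have law $q$, and put $Y=\phi(Z,P',Q')$.

Under the attack by $u$, the output of $k$ is independent of $W$ given $(Z,Q)$. Hence $n\rho_k(u)\le I(Z,Q';Y)$. In the same way, $n\rho_k(v)\le I(Z,P';Y)$. Adding these,
\begin{align}
n\rho_k(u)+n\rho_k(v)&\le2I(Z;Y)+I(Q';Y\mid Z)+I(P';Y\mid Z)\\
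&\le2I(Z;Y)+I(P',Q';Y\mid Z)\label{eq:ci}\\
&=I(Z;Y)+I(Z,P',Q';Y)\\
&\le nf_k(u,v)+nb_k,
\end{align}
where \eqref{eq:ci} holds because $P'$ and $Q'$ are independent given $Z$.

Thus $\rho$ is feasible, and the rate is at most $L$.

\subsection{Achievability}

We construct the code in four steps. One lemma is stated along the way and proved in Sec.~\ref{sec:select}.

\emph{1) Scaling:} Take a rational optimal solution $\rho$ of \eqref{eq:L}. Replacing every edge by $N$ parallel edges keeps the network singly branching, and multiplies $b_k$, $f_k$, and $B_1$ by $N$. The values $N\rho_k(u)$ are feasible for the new network. A code of block length $n$ for the new network is a code of block length $Nn$ for the old one. We may therefore assume that $\rho$ is integral, and that the target rate is a positive integer $R$ with
\begin{equation}\label{eq:R}
R\le B_1,\qquad R\le\sum_{j\in\ch(D)}\rho_j(u)\quad\text{for all }u.
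\end{equation}
Induction with \eqref{eq:lp1} and \eqref{eq:lp2} gives $\rho_x(u)\le f_x(u)$ for every $x\ne D$.

\emph{2) Selection of Packets:} The following sets tell a tree node what to forward when it has two suspects.

\begin{lemma}\label{lem:select}
For each pair $\{u,v\}$ of distinct branch nodes there are $x$-routable sets $A_x^{uv}$, one for each vertex $x\neq D$, such that:
\begin{enumerate}
\item[(a)] $A_a^{uv}=\{a\}$ for a leaf $a$, and $A_k^{uv}\subseteq\bigcup_{j\in\ch(k)}A_j^{uv}$ for a tree node $k$.
\item[(b)] $A_x^{uv}$ contains at least $\rho_x(u)$ leaves avoiding $\{u\}$, at least $\rho_x(v)$ avoiding $\{v\}$, and at least $f_x(u,v)$ avoiding $\{u,v\}$.
\end{enumerate}
\end{lemma}

\emph{3) Tree Node Operation:} Each tree node sends a \emph{report}, made up of at most $b_k$ received leaf packets and a header naming their leaves. The header also marks the report either as \emph{clear}, or as an \emph{alarm} with a set $P_k$ of one or two suspect branch nodes. The packet on a leaf counts as a clear report.

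We maintain the following properties whenever $k$ is sound and the traitor is $t$.
\begin{description}
\item[\textbf{A}] A clear report determines $y_a$ for all $a\in\Lambda_k$.
\item[\textbf{B}] In an alarm, $\hat t\in P_k$.
\item[\textbf{C}] An alarm with $P_k=\{u,v\}$ carries the packets of $A_k^{uv}$. An alarm with $P_k=\{u\}$ carries the packets of a $k$-routable set of $\rho_k(u)$ leaves avoiding $\{u\}$.
\end{description}
Together with Lemmas~\ref{lem:flow}(a) and~\ref{lem:select}(b), these imply a fourth property.
\begin{description}
\item[\textbf{D}] If the report of $k$ is clear, or is an alarm with $u\in P_k$, then it determines the packets on a $k$-routable set of $\rho_k(u)$ leaves avoiding $\{u\}$.
\end{description}

Node $k$ first decides which kind of report to send.
\begin{itemize}
\item \emph{All children are clear:} Node $k$ knows every packet in $\Lambda_k$ and runs all checks. If they pass, it sends a clear report with the packets of $\beta(\Lambda_k)$, and A holds by Lemma~\ref{lem:compress}. Otherwise it takes the first failed check, and lets $P_k$ be the set of branch nodes among the owners of its leaves.
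\item \emph{Some child sends an alarm:} Node $k$ lets $P_k$ be the intersection of the suspect sets it has received.
\end{itemize}
In each case where there is an alarm, B holds. Node $k$ then chooses its packets.
\begin{itemize}
\item \emph{$P_k=\{u,v\}$:} Every child $j$ is clear or has this same suspect set. So $k$ knows the packets of every $A_j^{uv}$. By Lemma~\ref{lem:select}(a) it can send those of $A_k^{uv}$.
\item \emph{$P_k=\{u\}$:} Property D applies to every child. By \eqref{eq:lp2}, the children supply at least $\rho_k(u)$ leaves avoiding $\{u\}$, and $k$ sends exactly $\rho_k(u)$ of them. By \eqref{eq:lp1}, this set is $k$-routable.
\end{itemize}
This establishes C.

\emph{4) Decoding:} Suppose two executions give $D$ the same input. An execution with no traitor is also one with a traitor that behaves honestly, so we may call the traitors $t$ and $t'$. Let $U=\{\hat t,\hat t'\}$. Each $j\in\ch(D)\setminus U$ is sound in both executions and sends the same report in both.

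First suppose $\hat t=\hat t'=u$ is a branch node. By B and D, each child $j$ of $D$ determines the packets on a $j$-routable set of $\rho_j(u)$ leaves avoiding $U$. These sets have total size at least $R$ by \eqref{eq:R}.

In every other case, we claim that each $j\in\ch(D)\setminus U$ determines the packets on a $j$-routable set of $f_j(U)$ leaves avoiding $U$. If its report is clear, this follows from A and Lemma~\ref{lem:flow}(a). If it is an alarm, then B shows that $\hat t$ and $\hat t'$ are both branch nodes in $P_j$. They are distinct, so $P_j=U$, and the claim follows from C and Lemma~\ref{lem:select}(b). The total size is $F(U)\ge B_1\ge R$ by Lemma~\ref{lem:B}.

In both cases, Lemma~\ref{lem:decode} shows that the two messages are equal. The code is correct, and its rate tends to $R$.

\subsection{Proof of Lemma~\ref{lem:select}}\label{sec:select}

Property (b) is clear for leaves. Let $k$ be a tree node, and suppose the sets of its children have been chosen. Suppose their union contains $n_u$ leaves owned by $u$, $n_v$ owned by $v$, and $n_0$ others. By induction and \eqref{eq:lp2},
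\begin{equation}\label{eq:pool}
n_0\ge\sum_{j\in\ch(k)}f_j(u,v),\qquad n_0+n_v\ge\rho_k(u),\qquad n_0+n_u\ge\rho_k(v).
\end{equation}
Put $z=\min\{n_0,b_k\}$, so that $z\ge f_k(u,v)$. Let $A_k^{uv}$ consist of
\begin{itemize}
\item $z$ of the leaves owned by neither $u$ nor $v$,
\item $\max\{0,\rho_k(u)-z\}$ of those owned by $v$, and
\item $\max\{0,\rho_k(v)-z\}$ of those owned by $u$.
\end{itemize}
Enough leaves are available. If $z=b_k$, the last two numbers vanish by \eqref{eq:lp1}. If $z=n_0$, use \eqref{eq:pool}. Property (b) holds by construction. Finally,
\begin{equation}
|A_k^{uv}|=\max\big\{z,\ \rho_k(u),\ \rho_k(v),\ \rho_k(u)+\rho_k(v)-z\big\}\le b_k
\end{equation}
by \eqref{eq:lp1} and \eqref{eq:lp3}. The sets of the children are routable, so $A_k^{uv}$ is $k$-routable. This completes the proof of Theorem~\ref{thm:one}.

\section{Proof of Theorem~\ref{thm:planar}}\label{sec:pf2}

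We must achieve $R=B_s$, which we may assume is positive. Each tree node will discard the data of some branch nodes until what remains is consistent. It can then forward all of the remainder by Lemma~\ref{lem:compress}. The difficulty is that one traitor can cause honest nodes to be discarded in several parts of the tree, as happens in the Spider network. Planarity lets us prevent this. We again give the construction first and prove the lemmas afterwards.

\emph{1) Home Leaves:}

\begin{lemma}\label{lem:home}
In a planar singly branching network, each branch node can be assigned one of its leaves as its \emph{home} so that the following holds. For every tree node $k$, at most one branch node owns a leaf in $\Lambda_k$ and has its home outside $\Lambda_k$.
\end{lemma}

\emph{2) Discard Lists:} A \emph{list at $k$} is a pair $(Q,\mu)$ with these properties:
\begin{itemize}
\item $Q$ is a set of branch nodes that own leaves in $\Lambda_k$. Its members are \emph{discarded}.
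\item $\mu$ is an injective map from a subset of $Q$ to the branch nodes whose homes are in $\Lambda_k$. We call $\mu(q)$ the \emph{accuser} of $q$.
\end{itemize}
The list is \emph{valid} in an execution if, for each $q\in Q$, either $q\in\hat T$, or $\mu(q)$ is defined and lies in $\hat T$. A leaf is \emph{retained} if it avoids $Q$.

Lists at different children of a vertex can be \emph{merged}. Take the union of the discarded sets, and let each node keep its entry (its accuser, or the absence of one) from the first list in which it appears. Accusers from different children have different homes, so the merged map is injective. Merging also preserves validity.

\begin{lemma}\label{lem:extend}
Let $(Q,\mu)$ be a valid list at a tree node $k$, and suppose a check fails on retained leaves in $\Lambda_k$. From the list and the failed check alone, one can compute a valid list at $k$ whose discarded set strictly contains $Q$.
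\end{lemma}

\emph{3) Tree Node Operation:} Each sound tree node sends a valid list in its header, together with packets that determine $y_a$ for all of its retained leaves. A leaf counts as sending the empty list and its own packet.

To do this, node $k$ merges the lists of its children. Every leaf it now retains was retained by a child, so it knows all the corresponding packets. As long as some check among retained leaves fails, it applies Lemma~\ref{lem:extend}. The discarded set grows each time, so the process ends with a consistent set $A$ of retained leaves. Node $k$ sends the final list and the packets of $\beta(A)$. By Lemma~\ref{lem:compress}, these fit on its output edges and determine all retained packets.

\emph{4) Decoding:} Suppose two executions with traitor sets $T$ and $T'$ give $D$ the same input. Let $U=\hat T\cup\hat T'$. Each $j\in\ch(D)\setminus U$ is sound in both executions, so the list it sends is valid in both. Merge these lists into $(Q,\mu)$.

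If $q\in Q\setminus U$, then validity in both executions forces $\mu(q)\in\hat T\cap\hat T'$. Since $\mu$ is injective,
\begin{equation}
|U\cup Q|\le|\hat T\cup\hat T'|+|\hat T\cap\hat T'|=|\hat T|+|\hat T'|\le2s.
\end{equation}
By Lemma~\ref{lem:flow}(a), each $j\in\ch(D)\setminus U$ has a $j$-routable set of $f_j(U\cup Q)$ leaves avoiding $U\cup Q$. These leaves are retained by $j$, so their packets are the same in both executions. Their total number is $F(U\cup Q)$, which is at least $B_s$ by Lemma~\ref{lem:B}. Lemma~\ref{lem:decode} shows that the two messages are equal. Hence the code is correct, and $C=B_s$.

\subsection{Proof of Lemma~\ref{lem:home}}

Fix a plane embedding. For each branch node, choose one path to it from $S$. These paths meet only at $S$, so they form a tree in which every branch node is an endpoint. Form a second tree on $D$ and the tree nodes, by choosing one output edge of each tree node. The two trees are disjoint, and each leaf joins the first to the second.

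Delete everything except the two trees and the leaves, and contract each tree to a point. The leaves become parallel edges between two points in the plane. They therefore have a single cyclic order, which is seen clockwise from one point and counterclockwise from the other.

When a tree in a plane graph is contracted, the edges attached on one side of any tree edge form an interval in the cyclic order around the new point. Applied to the edge from $k$ to its parent, this shows that each $\Lambda_k$ is an interval. Applied to the last edge of the path to $u$, it shows that the leaves of each branch node $u$ form an interval.

Fix a direction around the cycle, and let the home of $u$ be the last leaf of its interval. (If $u$ owns every leaf, choose any one.) Suppose $u$ owns a leaf in $\Lambda_k$ but its home is outside $\Lambda_k$. Moving forward from that leaf to the home, we stay among the leaves of $u$ and we exit $\Lambda_k$. So $u$ owns the last leaf of $\Lambda_k$. Only one node can do so.

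\subsection{Proof of Lemma~\ref{lem:extend}}

The owners of the leaves in the failed check are not in $Q$, and at least one of them is a branch node in $\hat T$. If only one branch node occurs among the owners, add it to $Q$ with no accuser.

Otherwise the owners are distinct branch nodes $u$ and $v$. Starting from $q_0=u$, follow $\mu$ backwards as far as possible. This gives a chain
\begin{equation}
q_0,q_1,\dots,q_p,\qquad \mu(q_i)=q_{i-1}\ \text{ for }1\le i\le p,
\end{equation}
in which $q_p$ is not an accuser. Possibly $p=0$. The chain is unique because $\mu$ is injective, and it has no repeated node because $\mu(u)$ is undefined. Form the corresponding chain from $v$. The two chains are disjoint, since following $\mu$ forward leads to $u$ from one and to $v$ from the other.

Every node of both chains owns a leaf in $\Lambda_k$. By Lemma~\ref{lem:home}, at least one of the chains consists entirely of nodes whose homes are in $\Lambda_k$. By symmetry, suppose it is the chain of $u$. There are two cases.
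\begin{itemize}
\item \emph{$p$ is odd:} Add $u$ to $Q$. Form the pairs $\{q_0,q_1\},\{q_2,q_3\},\dots,\{q_{p-1},q_p\}$, and make the two nodes of each pair each other's accusers.
\item \emph{$p$ is even:} Do the same with the pairs $\{q_1,q_2\},\dots,\{q_{p-1},q_p\}$. Now $u$ is not an accuser. Add $v$ to $Q$, and set $\mu(v)=u$.
\end{itemize}

All new accusers lie on the chain of $u$, so their homes are in $\Lambda_k$. Before the change, none of them accused a node off that chain. Hence the new map is injective. By validity of the old list, each pair $\{q_{i-1},q_i\}$ meets $\hat T$. By the failed check, so does $\{u,v\}$. Hence the new list is valid. This completes the proof of Theorem~\ref{thm:planar}.

\section{Conclusion}\label{sec:conc}

We have found the capacity of singly branching networks with one traitor, and of planar singly branching networks with any number of traitors. For one traitor, the inequalities \eqref{eq:lp1}--\eqref{eq:lp3} together with the cut-set bound are a complete list of converses. Polytope Codes meet them even where the cut-set bound is far from tight.

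The general problem is not settled here. If a path branches twice, the second branch node can force a traitor's data to be the same in different places, and the independent attacks behind \eqref{eq:lp2} are no longer available. If condition 2 fails, our upper bound still holds, but the source may be unable to deliver the packets of Lemma~\ref{lem:generic}. With several traitors in a nonplanar network, a relay may face many overlapping sets of suspects. We do not know whether a finite list of linear inequalities gives the capacity in that case.

\end{document}
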